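\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\title{When Data Improve Robust Decisions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maxmin decision-maker uses data to shrink a set of possible probability laws. \citet{Cheng2023} characterizes when doing so raises the expected payoff under the true law. For monotone decision problems, the smaller set need only retain the truth. For all decision problems, it must be a contraction of the initial set toward the truth. This paper gives one short proof of both statements. In the hard direction, a geometric construction is replaced by a substitution: every act is compared with a rescaled bet on one fixed event. The proof applies to any state space and uses neither compactness nor independence.
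\end{abstract}

\section{Introduction}\label{intro}

A decision-maker (DM) who guards against the worst of several probability laws may use data to discard some of them. Her choices then change, and it is natural to ask whether they change for the better when judged by the true law. \citet{Cheng2023} calls such a change an \emph{objective improvement}, and the main result of that paper is a two-part characterization. A revision improves \emph{monotone} decision problems exactly when it shrinks the set and retains the truth. It improves \emph{all} decision problems exactly when it moves the whole set a fixed fraction of the way toward the truth.

Most of the work in Cheng's proof goes into the necessity of the second condition. That argument contracts the initial set as far as possible while still covering the revised set, finds a point where the two boundaries touch, and takes a common supporting hyperplane there. It then obtains a second act by separation and calibrates the two acts against each other. The following example suggests why none of this geometry is needed.

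\begin{example}[Introductory Example]
A vendor stocks either ice cream, which pays $10$ if tomorrow is hot, or soup, which pays $10$ if it is cold. Each pays $0$ otherwise. She knows that the probability of heat lies in $[0.1,0.9]$, and its true value is $0.5$. The two products are tied twice: each has worst-case payoff $1$ and true payoff $5$.

Suppose data narrow the interval to $[0.3,0.8]$. The tie is broken, since ice cream now guarantees $3$ and soup only $2$. Attach a bonus of $0.5$ to soup. Without the data the vendor picks soup and earns $5.5$ on average. With the data she picks ice cream and earns $5$.
\end{example}

The same bonus can be attached whenever such a tie is broken. So a revision that never does harm must give equal values to any two acts that share both their initial worst-case payoff and their true payoff. But a bet on one fixed event can be scaled and shifted to match these two numbers for any act. The revised value of that one bet therefore determines the revised value of every act, and it does so by the formula
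\begin{equation*}
\text{revised worst case}=\alpha\cdot\text{true payoff}+(1-\alpha)\cdot\text{initial worst case}.
\end{equation*}
This is Cheng's contraction, written in terms of payoffs.

The formula also accounts for monotone problems. When the revised set retains the truth, each act satisfies it with some weight $\alpha\in[0,1]$ of its own. Scaling and shifting an act preserve its weight, so one weight serves an entire monotone problem. Both sufficiency statements then follow from the same inequality.

Theorems \ref{thm:basic}, \ref{thm:monotone} and \ref{thm:all} below are Theorems 1, 2 and 4 of \citet{Cheng2023}. The statements are Cheng's, and my contribution is the proof. Its only outside ingredient is the separation of a point from a closed convex set in $\R^k$. Cheng's statistical procedures for retaining the truth are a separate subject, which I do not revisit.

\textbf{Outline.} Section \ref{setup} fixes notation. Section \ref{characterization} states the characterization, and Section \ref{literature} traces the ideas used in proving it. Appendix \ref{proofs} contains the proofs. Appendix \ref{examples} gives two examples that bear on the original arguments.

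\section{The Decision Environment}\label{setup}

Let $(\Omega,\Sigma)$ be a measurable space of future states. Give the countably additive probability measures on it the topology of setwise convergence. The DM starts with an \emph{initial set} $\PP_0$ of such measures and, after seeing data, adopts a \emph{data-revised set} $\PP_1$. The \emph{true law} is $P^*$.

\begin{assumption}\label{as:sets}
The sets $\PP_1\subseteq\PP_0$ are nonempty, closed and convex, and $P^*\in\PP_0$.
\end{assumption}

In Cheng's model, $\Omega$ lists the outcomes of the experiments that follow a sample $\omega^N$, and $P^*$ is the true marginal on those outcomes. The two sets are the closed convex hulls $\PP_0=\overline{co}(\PP_N^\infty)$ and $\PP_1=\overline{co}(\PP(\omega^N)_N^\infty)$. That model is thus a special case of the present one.

An \emph{act} is a bounded measurable function $f:\Omega\to\R$, and real numbers are identified with constant acts. Each act has an initial value, a revised value and a true value:
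\begin{equation*}
V_0(f)=\inf_{P\in\PP_0}\int f\,dP,\qquad V_1(f)=\inf_{P\in\PP_1}\int f\,dP,\qquad W(f)=\int f\,dP^*.
\end{equation*}
Assumption \ref{as:sets} gives $V_0\le V_1$ and $V_0\le W$. Moreover, each $U\in\{V_0,V_1,W\}$ satisfies
\begin{equation}\label{eq:affine}
U(\lambda f+x)=\lambda U(f)+x\qquad\text{for all }\lambda\ge0\text{ and }x\in\R.
\end{equation}

A \emph{decision problem} $D$ is a set of acts on which $V_0$ and $V_1$ attain their maxima.\footnote{Cheng works with compact sets of acts. The proofs are unchanged under this or any other restriction that admits all two-element sets.} The \emph{benchmark decision} $c_0(D)$ maximizes $V_0$ on $D$, and the \emph{data-revised decision} $c_1(D)$ maximizes $V_1$. Ties may be broken in any way that meets Cheng's consistency requirement.

\begin{assumption}\label{as:ties}
If $c_1(D)\ne c_0(D)$, then $V_1(c_1(D))>V_1(c_0(D))$.
\end{assumption}

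\begin{definition}
The revision \textbf{accommodates the truth} if $P^*\in\PP_1$. It is a \textbf{refinement} if $\PP_1\ne\PP_0$.
\end{definition}

\section{Objective Improvements}\label{characterization}

The two decisions are compared by their true values.

\begin{definition}
The revision \textbf{helps} in $D$ if $W(c_1(D))>W(c_0(D))$, and \textbf{harms} in $D$ if $W(c_1(D))<W(c_0(D))$. It is an \textbf{objective improvement} in a class of problems if it harms in none of them and helps in at least one.
\end{definition}

Call a problem \emph{basic} if it has two acts, one of them constant. These problems already detect the loss of the true law.

\begin{theorem}\label{thm:basic}
A revision that fails to accommodate the truth harms in some basic problem.
\end{theorem}

The next two theorems both turn on the identity
\begin{equation}\label{eq:average}
V_1(f)=\alpha W(f)+(1-\alpha)V_0(f).
\end{equation}
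Suppose it holds throughout a problem with a single $\alpha\in[0,1]$. A change of decision raises $V_1$ and cannot raise $V_0$, so it must raise $W$.

\subsection{Monotone Decision Problems}

\begin{definition}
A problem $D$ is \textbf{monotone} if $D\subseteq\{\lambda g+x:\lambda\ge0,\ x\in\R\}$ for some act $g$.
\end{definition}

Every basic problem is monotone. By \eqref{eq:affine}, if \eqref{eq:average} holds for $g$, then it holds on all of $D$ with the same weight.

\begin{theorem}\label{thm:monotone}
The revision is an objective improvement in the class of monotone problems exactly when it is a refinement that accommodates the truth.
\end{theorem}

\subsection{All Decision Problems}

In Theorem \ref{thm:monotone}, the weight may vary from one problem to another. Once any two acts can be offered together, one weight has to serve them all.

\begin{theorem}\label{thm:all}
Suppose $\PP_0\ne\{P^*\}$. The revision is an objective improvement in the class of all problems exactly when
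\begin{equation}\label{eq:contraction}
\PP_1=\alpha P^*+(1-\alpha)\PP_0
\end{equation}
for some $\alpha\in(0,1]$.
\end{theorem}

The proviso $\PP_0\ne\{P^*\}$ is implicit in Cheng's statement and cannot be dropped. If $\PP_0=\{P^*\}$, then \eqref{eq:contraction} holds trivially, but no decision changes and so the revision never helps.

The impossibility results that Cheng draws from the characterization (Corollary 3 and Theorem 3(i) there) follow directly.

\begin{corollary}\label{cor:one}
Fix $\PP_0$ and $\PP_1$, and let the true law vary over $\PP_0$.
\begin{enumerate}[(i)]
\item At most one true law makes the revision an objective improvement in the class of all problems.
\item If the revision is a refinement and $P,Q\in\PP_1$ are distinct, then under at least one of them it harms in some non-monotone problem.
\end{enumerate}
\end{corollary}

\section{Related Literature}\label{literature}

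The only earlier proof of the characterization that I know is in \citet{Cheng2023}, which grew out of \citet{Cheng2022}. I keep its easy steps. Lemma \ref{lem:choices}(a) below is Cheng's sufficiency computation for contractions, and Theorem \ref{thm:basic} and Lemma \ref{lem:choices}(c) are Cheng's separation arguments. Cheng also ends the necessity proof by normalizing two acts and perturbing one of them. I depart in two places. First, an arbitrary fixed bet takes over from the extremal contraction, the contact point and the supporting hyperplane. This also closes a gap, since a usable contact point need not exist (Appendix \ref{ex:contact}). Second, monotone problems no longer need their own single-crossing argument.

The proof treats the absence of harm as a Pareto condition: $V_1$ must respect every ranking on which $V_0$ and $W$ agree. Deriving weighted averages from such conditions goes back to \citet{Harsanyi1955}, and \citet{CGV2011} and \citet{Hill2012} obtain minima of weighted averages when aggregating maxmin experts. The algebraic step is known as well. A functional that satisfies \eqref{eq:affine} and depends only on two others, one lying above the other, is a fixed affine combination of them. This is how \citet{GMM2004} arrive at the $\alpha$-maxmin representation from the worst and best expected payoffs; see also \citet{FIL2022}. I apply their device with the true payoff in place of the best one, and derive what I need in \eqref{eq:key}.

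Finally, \citet{MorrisShin1997} and \citet{FII2024} evaluate mistaken beliefs by the true payoffs they generate across decision problems, for agents who hold a single belief. The correspondence between closed convex sets of laws and their worst-case values (Lemma \ref{lem:sets}) is standard, and underlies the uniqueness of the set of priors in \citet{GS1989}.

\appendix

\section{Proofs of Results}\label{proofs}

\subsection{Two Lemmas}

The first lemma restates the conditions on sets in terms of values.

\begin{lemma}\label{lem:sets}
The revision accommodates the truth if and only if $V_1\le W$, and is a refinement if and only if $V_1\ne V_0$. For $\alpha\in(0,1]$, condition \eqref{eq:contraction} holds if and only if \eqref{eq:average} holds for every act.
\end{lemma}

\begin{proof}
For nonempty closed convex sets $A$ and $B$ of laws,
\begin{equation*}
A\subseteq B\quad\Longleftrightarrow\quad\inf_{P\in A}\int f\,dP\ge\inf_{P\in B}\int f\,dP\ \text{ for every act }f.
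\end{equation*}
The forward implication is clear. If $Q\in A\setminus B$, then since $B$ is closed, there are events $E_1,\dots,E_k$ such that $(Q(E_j))_j$ lies outside the closure of the convex set $\{(P(E_j))_j:P\in B\}\subseteq\R^k$. Separation gives an act $f=\sum_j a_j\mathbf 1_{E_j}$ with $\int f\,dQ<\inf_{P\in B}\int f\,dP$, which proves the converse.

The three claims follow by comparing $\PP_1$ with $\{P^*\}$, with $\PP_0$, and with $\alpha P^*+(1-\alpha)\PP_0$. The last set is convex and has worst-case value $\alpha W+(1-\alpha)V_0$. It is also closed. For $\alpha=1$ it is a point. For $\alpha<1$ and $R$ in its closure, $(R-\alpha P^*)/(1-\alpha)$ is countably additive and a setwise limit of laws in $\PP_0$, so it belongs to $\PP_0$.
\end{proof}

The second lemma passes from values to decisions.

\begin{lemma}\label{lem:choices}
\leavevmode
\begin{enumerate}[(a)]
\item If \eqref{eq:average} holds on $D$ with a single $\alpha\in[0,1]$, then either $c_1(D)=c_0(D)$ or the revision helps in $D$.
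\item If $V_0(f)\ge V_0(g)$ and $W(f)\ge W(g)$ but $V_1(f)<V_1(g)$, then the revision harms in $\{f+\epsilon,g\}$ for some $\epsilon>0$.
\item If $V_1=V_0$, no decision changes. Otherwise the decision changes in some basic problem.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $f=c_0(D)$ and $g=c_1(D)$ differ. By Assumption \ref{as:ties} and $V_0(g)\le V_0(f)$,
\begin{equation*}
0<V_1(g)-V_1(f)\le\alpha\,[W(g)-W(f)].
\end{equation*}

(b) Take $0<\epsilon<V_1(g)-V_1(f)$. Then $V_0$ and $W$ strictly prefer $f+\epsilon$, while $V_1$ strictly prefers $g$.

(c) The first claim follows from Assumption \ref{as:ties}. For the second, pick $f$ and $x$ with $V_0(f)<x<V_1(f)$. In $\{f,x\}$ the decision changes from $x$ to $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:basic}}

\begin{proof}
By Lemma \ref{lem:sets}, some act $g$ has $W(g)<V_1(g)$. Apply Lemma \ref{lem:choices}(b) with $f$ the constant act $W(g)$.
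\end{proof}

\subsection{Proof of Theorem \ref{thm:monotone}}

\begin{proof}
\textbf{IF.} Let $D$ be monotone with reference act $g$. Since $V_0(g)\le V_1(g)\le W(g)$, identity \eqref{eq:average} holds for $g$ with some $\alpha\in[0,1]$, and hence on $D$ by \eqref{eq:affine}. So every change of decision in a monotone problem helps, by Lemma \ref{lem:choices}(a). Since $V_1\ne V_0$, such a change occurs by Lemma \ref{lem:choices}(c).

\textbf{ONLY IF.} The revision accommodates the truth by Theorem \ref{thm:basic}, and is a refinement by Lemma \ref{lem:choices}(c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

\begin{proof}
Since $\PP_0\ne\{P^*\}$, some event $E$ has $V_0(\mathbf 1_E)<P^*(E)$. Scale and shift $\mathbf 1_E$ to obtain a bet $h$ with
\begin{equation*}
V_0(h)=0\quad\text{and}\quad W(h)=1.
\end{equation*}

\textbf{IF.} Identity \eqref{eq:average} holds for every act, so every change of decision helps, by Lemma \ref{lem:choices}(a). Since $V_1(h)=\alpha>V_0(h)$, a change occurs by Lemma \ref{lem:choices}(c).

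\textbf{ONLY IF.} Given any act $f$, let
\begin{equation*}
\tilde f=V_0(f)+[W(f)-V_0(f)]\,h.
\end{equation*}
The coefficient of $h$ is nonnegative, so \eqref{eq:affine} gives $V_0(\tilde f)=V_0(f)$ and $W(\tilde f)=W(f)$. As the revision never harms, Lemma \ref{lem:choices}(b) excludes both $V_1(f)<V_1(\tilde f)$ and $V_1(\tilde f)<V_1(f)$. Hence
\begin{equation}\label{eq:key}
V_1(f)=V_1(\tilde f)=V_0(f)+[W(f)-V_0(f)]\,V_1(h).
\end{equation}
This is \eqref{eq:average} with $\alpha=V_1(h)$. By Theorem \ref{thm:basic}, $P^*\in\PP_1$, so $0=V_0(h)\le\alpha\le W(h)=1$. If $\alpha$ were $0$, then $V_1=V_0$ and the revision would never help. Lemma \ref{lem:sets} now gives \eqref{eq:contraction}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:one}}

\begin{proof}
(i) Suppose distinct laws $P$ and $Q$ both qualify. By Theorem \ref{thm:all}, there are $\alpha,\beta\in(0,1]$ such that, for every act $f$,
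\begin{equation*}
\alpha\int f\,dP+(1-\alpha)V_0(f)=V_1(f)=\beta\int f\,dQ+(1-\beta)V_0(f).
\end{equation*}
Choose $f$ with $\int f\,dP<\int f\,dQ$, so that $V_0(f)+V_0(-f)<0$. Adding the identities for $f$ and $-f$ gives $\alpha=\beta$. The identity for $f$ then gives $\int f\,dP=\int f\,dQ$, a contradiction.

(ii) Under either law, by Theorem \ref{thm:monotone}, the revision helps somewhere and harms in no monotone problem. By (i), under at least one of them it harms somewhere.
\end{proof}

\section{Two Examples}\label{examples}

Neither example is used in Appendix \ref{proofs}.

\subsection{When the Only Contact Point Is the Truth}\label{ex:contact}

Cheng's necessity proof takes the smallest contraction of $\PP_0$ that covers $\PP_1$, and an act $f$ minimized over both of these sets at a common boundary point. It then rescales $f$ so that $W(f)>V_0(f)$. This can be impossible even with three states. In affine coordinates on the simplex with $P^*$ at the origin, scaled so that both sets lie in its interior, let
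\begin{equation*}
\PP_0=\{x^2+y^2\le2y\},\qquad \PP_1=\{x^2+2y^2\le y\}.
\end{equation*}
The contraction with weight $\alpha$ is the disc $\{x^2+y^2\le2(1-\alpha)y\}$. On the boundary of $\PP_1$ one has $x^2+y^2=y-y^2$, with $y$ ranging over $[0,1/2]$. So the disc covers $\PP_1$ exactly when $\alpha\le1/2$, and at $\alpha=1/2$ the boundaries meet only at $P^*$. An act minimized over the disc at $P^*$ has $W(f)=V_0(f)$, and no rescaling changes that. The geometric route therefore requires a further approximation argument.

\subsection{A Non-Monotone Problem in Which Retaining the Truth Suffices}

Theorem 3(ii) of \citet{Cheng2023} is a supplement to the characterization. It concerns non-monotone pairs of acts that depend on finitely many experiments, each act being strictly better under some product law. It asserts that some truth-accommodating refinement of some set of product laws harms in such a pair. I do not reprove it, because it fails as stated.

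Let $g\in\{-1,1\}$ be determined by one future coin flip and $k\in\{2,3\}$ by another, and put $f=kg$. The problem $\{f,g\}$ is not monotone, since $f$ takes four values and $g$ takes two. Under a product law $P$,
\begin{equation*}
\int f\,dP=\kappa\int g\,dP\quad\text{with }\kappa=\int k\,dP\in[2,3],
\end{equation*}
so either act can be strictly better. If $\PP_i$ is the closed convex hull of a set of product laws, it follows that $V_i(f)$ lies between $2V_i(g)$ and $3V_i(g)$. Thus $V_i(f)-V_i(g)$ has the sign of $V_i(g)$.

Now let $P^*\in\PP_1$ be a product law. A change from $f$ to $g$ would require $V_1(g)<0\le V_0(g)$, which is impossible. A change from $g$ to $f$ requires $V_1(g)>0$, whence $W(g)>0$ and $W(f)>W(g)$. So the revision never harms in this problem.

\begin{thebibliography}{99}

\bibitem[Cheng(2022)]{Cheng2022}
Cheng, X. (2022). Robust data-driven decisions under model uncertainty. arXiv:2205.04573.

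\bibitem[Cheng(2023)]{Cheng2023}
Cheng, X. (2023). Improving robust decisions with data. arXiv:2310.16281.

\bibitem[Cr\`es et~al.(2011)]{CGV2011}
Cr\`es, H., I. Gilboa, and N. Vieille (2011). Aggregation of multiple prior opinions. \emph{Journal of Economic Theory} 146, 2563--2582.

\bibitem[Frick et~al.(2024)]{FII2024}
Frick, M., R. Iijima, and Y. Ishii (2024). Welfare comparisons for biased learning. \emph{American Economic Review} 114, 1612--1649.

\bibitem[Frick et~al.(2022)]{FIL2022}
Frick, M., R. Iijima, and Y. Le Yaouanq (2022). Objective rationality foundations for (dynamic) $\alpha$-MEU. \emph{Journal of Economic Theory} 200, 105394.

\bibitem[Ghirardato et~al.(2004)]{GMM2004}
Ghirardato, P., F. Maccheroni, and M. Marinacci (2004). Differentiating ambiguity and ambiguity attitude. \emph{Journal of Economic Theory} 118, 133--173.

\bibitem[Gilboa and Schmeidler(1989)]{GS1989}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

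\bibitem[Harsanyi(1955)]{Harsanyi1955}
Harsanyi, J. C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{Journal of Political Economy} 63, 309--321.

\bibitem[Hill(2012)]{Hill2012}
Hill, B. (2012). Unanimity and the aggregation of multiple prior opinions. HEC Paris Research Paper 959.

\bibitem[Morris and Shin(1997)]{MorrisShin1997}
Morris, S. and H. S. Shin (1997). The rationality and efficacy of decisions under uncertainty and the value of an experiment. \emph{Economic Theory} 9, 309--324.

\end{thebibliography}

\end{document}
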